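\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\ep{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{An elementary proof that Serrin bands are unduloidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauswirth and Mira have shown that every Serrin band in the plane belongs, up to
similarity, to the unduloidal family of Cerezo, Fern\'andez and Mira. Their argument goes
through curvature estimates, the mKdV hierarchy and isospectral deformations. We give a
short proof based on the maximum principle and integration by parts. The main step shows
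that a Serrin band with a given Neumann constant is determined by the value and the
gradient of its solution at one point of its symmetry axis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main theorem}
By a theorem of Serrin \cite{Se}, balls are the only smooth bounded domains $\Omega$ in
which the overdetermined problem
\begin{equation}\label{serrin}
\def\arraystretch{1.6}
\left\{\begin{array}{ll}
\Delta u+2=0,\quad u>0 & \text{in }\Omega,\\
u=0,\quad \dfrac{\partial u}{\partial\nu}=-c & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
has a solution. Here $c>0$ is a constant and $\nu$ is the outer unit normal. Among
unbounded planar domains there are other examples. Following \cite{HM}, a \emph{Serrin
band} is a domain in which \eqref{serrin} has a solution and which, after a rigid motion,
takes the form
\begin{equation}\label{band}
\Omega=\{(x,y)\in\R^2:|y|<f(x)\},
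\end{equation}
where $f$ is positive, bounded and real analytic. Ros and Sicbaldi \cite{RS} showed that
this form is forced when $\Omega$ has finite connectivity and two unbounded boundary
components. We call the line $\{y=0\}$ the \emph{axis}.

Flat bands are the obvious examples. Periodic Serrin bands were found near a flat band by
Fall, Minlend and Weth \cite{FMW}, and near a chain of tangent disks by D\'avila, del
Pino, Musso and Wheeler \cite{DDMW}. Cerezo, Fern\'andez and Mira \cite{CFM} then
constructed a family
\[
\cF=\{\Omega_\tau:\tau\in(0,1]\}
\]
of periodic Serrin bands that runs from a flat band at $\tau=1$ to a chain of disks as
$\tau\to0$. Its members are called \emph{unduloidal}. The purpose of this paper is to give
a simple proof of the following classification.

\begin{theorem}[Hauswirth--Mira \cite{HM}]\label{th:main}
Every Serrin band in $\R^2$ is the image of a member of $\cF$ under a Euclidean
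similarity.
\end{theorem}

As in \cite{HM}, we assume no periodicity, no further symmetry, and no bounds on $u$, on
$f'$ or on $1/f$. We deduce Theorem \ref{th:main} from a uniqueness property that can be
proved without knowing any examples.

\begin{theorem}\label{th:jet}
Let $u$ and $v$ solve \eqref{serrin}, with the same constant $c$, in two Serrin bands
$\Omega$ and $\widetilde\Omega$ of the form \eqref{band}. If
\[
u(0,0)=v(0,0)\qquad\text{and}\qquad u_x(0,0)=v_x(0,0),
\]
then $\Omega=\widetilde\Omega$ and $u=v$.
\end{theorem}

\subsection{Discussion of the main result}
The proof in \cite{HM} is, to our knowledge, the only earlier one. It first bounds the
curvature of $\partial\Omega$ by a blow-up argument that rests on Traizet's classification
\cite{Tr}. It then attaches to the band an algebro-geometric potential of the mKdV
hierarchy, deforms the band isospectrally towards one with an extra symmetry, and bounds
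the spectral genus. We use none of these steps, and no result of \cite{HM}. Apart from
textbook facts, our only input is the existence theorem of \cite{CFM} that defines $\cF$;
it is recalled as Theorem \ref{th:cfm}.

Theorem \ref{th:jet} says that the restriction of $u$ to the axis is determined by two
initial values, as if it solved a second order ODE. This kind of statement is a known
route to Delaunay-type classifications. It appears for fourth order ODEs in van den Berg
\cite{vdB} and in Frank and K\"onig \cite{FK}, and for higher orders in K\"onig \cite{Ko}.
Related two-parameter uniqueness results for the boundary Yamabe equation are due to Jin,
Liao and Xiong \cite{JLX} and to Bogo \cite{Bo}. The idea of comparing an unknown solution
with the member of a known family that has the same $1$-jet at a point is used by G\'alvez
and Mira \cite{GM}, and for overdetermined problems by Mira \cite{Mi}.

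The individual tools are classical. The gradient bound is the touching ball argument of
one-phase free boundary theory \cite{AC}, followed by Weinberger's $P$-function \cite{We}.
The nodal argument is of the type used by Cheng \cite{Ch} to bound multiplicities of
eigenvalues. The hodograph coordinates go back to Dubreil-Jacotin \cite{DJ}; see Kozlov
and Kuznetsov \cite{KK} for their use in comparison theorems. The cutoff at infinity is
that of the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Our
contribution is Theorem \ref{th:jet} and the reduction of Theorem \ref{th:main} to it.

\subsection{Sketch of the proof}
The argument has three steps, which are put together in Section \ref{sec:main}.

{\bf \underline{Section \ref{sec:apriori}:}} For $c=1$, every solution satisfies
$|\nabla u|^2+2u<1$, is even in $y$, and decreases strictly away from the axis.

{\bf \underline{Section \ref{sec:jet}:}} The monotonicity lets us write $y$ as a function
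of $x$ and $u$ in the upper half of the band. In these variables, an integration by parts
shows that for two solutions $u,v$ every component of $\{u>v\}$ meets the axis. If $u$ and
$v$ were distinct and tangent at a point of the axis, such a component and its mirror
image would enclose a region where $u<v$. The maximum principle forbids this, and Theorem
\ref{th:jet} follows.

{\bf \underline{Section \ref{sec:family}:}} Along the axis, the pair $(u,u_x)$ of an
unduloidal band describes a closed curve. This curve is a point for the flat band, and it
approaches the parabola $u_x^2+2u=1$ in the limit of the chain of disks. By continuity,
the unduloidal bands realize all the values of $(u,u_x)$ with $u_x>0$ that Section
\ref{sec:apriori} allows.

\section{A priori estimates}\label{sec:apriori}

\subsection{Conventions}
From now on all bands have the form \eqref{band}, and we write $z=x+iy=(x,y)$. Since $f$
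is smooth, local elliptic regularity shows that a solution $u$ of \eqref{serrin} is smooth
up to $\partial\Omega$. We extend it by zero to a continuous function on $\R^2$.

Replacing $u(z)$ by $c^{-2}u(cz)$ dilates the band and turns the Neumann constant into
$1$. We call a solution with $c=1$ \emph{normalized}. The \emph{profile} of $u$ is the
positive function $U(x):=u(x,0)$.

We need the maximum principle in the following standard form.

\begin{lemma}\label{lem:mp}
Let $D\subset\R\times(-H,H)$ be open, and let $w\in C(\overline D)$ be bounded and
subharmonic in $D$. If $w\le0$ on $\partial D$, then $w\le 0$ in $D$.
\end{lemma}
\begin{proof}
For $\ep>0$, the subharmonic function $w-\ep\cosh(x/H)\cos(y/H)$ is negative on
$\partial D$ and for large $|x|$. Hence it is negative in $D$. Let $\ep\to0$.
\end{proof}

\subsection{Gradient estimate and monotonicity}

\begin{proposition}\label{pro:est}
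Let $u$ be a normalized solution in a Serrin band $\Omega$. Then:
\begin{enumerate}
\item[(i)] $|\nabla u|^2+2u<1$ in $\Omega$.
\item[(ii)] $u(x,-y)=u(x,y)$, and $u_y(x,y)<0$ for $0<y\le f(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first check that $u$ and $\nabla u$ are bounded. Given $z_0\in\Omega$, let
$z_1\in\partial\Omega$ be a nearest boundary point and let $d=|z_1-z_0|$. The function
\[
h(z)=u(z)-\tfrac12\left(d^2-|z-z_0|^2\right)
\]
is harmonic in the disk $B_d(z_0)$ and equals $u$ on its boundary. So $h\ge0$ and
$h(z_1)=0$. The inner normal derivative of $h$ at $z_1$ equals $1-d$, and by Harnack's
inequality it is at least $h(z_0)/(2d)$. Therefore $d\le1$ and $h(z_0)\le2d$. This gives
$u(z_0)\le3$ and, by the gradient estimate for nonnegative harmonic functions,
\[
|\nabla u(z_0)|=|\nabla h(z_0)|\le 2h(z_0)/d\le4 .
\]

The function $P=|\nabla u|^2+2u$ is thus bounded. It equals $1$ on $\partial\Omega$ and
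satisfies
\[
\Delta P=2|D^2u|^2-4=2|D^2u+I|^2\ge0 .
\]
By Lemma \ref{lem:mp}, $P\le1$. If $P=1$ at an interior point, then $P\equiv1$ and
$D^2u\equiv-I$. This is impossible, because $u$ is positive on the unbounded domain
$\Omega$. This proves (i).

Lemma \ref{lem:mp} applied to $\pm(u(x,y)-u(x,-y))$ shows that $u$ is even in $y$. So the
bounded harmonic function $u_y$ vanishes on the axis, while $u_y=-(1+f'^2)^{-1/2}<0$ on
the graph of $f$. By Lemma \ref{lem:mp} and the strong maximum principle, $u_y<0$ between
these two curves.
\end{proof}

\section{Uniqueness from the data at one point}\label{sec:jet}

In this section we prove Theorem \ref{th:jet}. Throughout, $u$ and $v$ are normalized
solutions in the Serrin bands $\Omega=\{|y|<f(x)\}$ and $\widetilde\Omega=\{|y|<g(x)\}$,
with profiles $U$ and $V$.

\subsection{Hodograph coordinates}
By Proposition \ref{pro:est}, for $0\le t\le U(x)$ there is a unique
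$\phi(x,t)\in[0,f(x)]$ such that
\[
u(x,\phi(x,t))=t .
\]
The function $\phi$ is continuous, and it is smooth where $0\le t<U(x)$. Define $\psi$
from $v$ in the same way. Both functions are smooth on
\[
N:=\{(x,t):0\le t<\min(U(x),V(x))\}\subset\R\times[0,\tfrac12).
\]
On $N$ we write
\[
\xi=(a,-b):=(\nabla u)(x,\phi(x,t)),\qquad
\tilde\xi=(\tilde a,-\tilde b):=(\nabla v)(x,\psi(x,t)).
\]
Then $b,\tilde b\in(0,1]$, and the gradients in the variables $(x,t)$ are
\begin{equation}\label{grads}
\nabla\phi=\frac{(a,-1)}{b},\qquad \nabla\psi=\frac{(\tilde a,-1)}{\tilde b}.
\end{equation}
Consider the function $\zeta$ and the vector field $X$ on $N$ given by
\[
\zeta:=\phi-\psi,\qquad
X=(X_1,X_2):=\left(a-\tilde a,\ \tfrac12|\xi|^2-\tfrac12|\tilde\xi|^2\right).
\]

\begin{lemma}\label{lem:field}
We have $\operatorname{div}X=0$ in $N$, $X_2=0$ on $\{t=0\}$, and
\begin{equation}\label{mono}
X\cdot\nabla\zeta=\frac12\left(\frac1b+\frac1{\tilde b}\right)|\xi-\tilde\xi|^2
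\ \ge\ |\xi-\tilde\xi|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By the chain rule,
\[
\partial_xa+\partial_t\left(\tfrac12|\xi|^2\right)
=\left(u_{xx}-\frac{u_xu_{xy}}{u_y}\right)+\frac{u_xu_{xy}+u_yu_{yy}}{u_y}=\Delta u=-2 .
\]
The same holds for $v$, so $\operatorname{div}X=0$. On $\{t=0\}$ the boundary conditions
give $|\xi|=|\tilde\xi|=1$, so $X_2=0$. Finally, by \eqref{grads},
\[
X\cdot\nabla\phi=\frac{(a-\tilde a)^2+\tilde b^2-b^2}{2b},\qquad
-X\cdot\nabla\psi=\frac{(a-\tilde a)^2+b^2-\tilde b^2}{2\tilde b}.
\]
Adding these and using
$(\tilde b^2-b^2)(1/b-1/\tilde b)=(b-\tilde b)^2(1/b+1/\tilde b)$, we obtain \eqref{mono}.
\end{proof}

\subsection{A comparison principle}

\begin{proposition}\label{pro:comp}
Every connected component of $\{u>v\}\subset\R^2$ meets the axis.
\end{proposition}
\begin{proof}
Suppose that a component $D$ misses the axis. By symmetry we may assume
$D\subset\{y>0\}$. Note that $D\subset\Omega$ and that $u=v$ on $\partial D$. We first
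show that
\begin{equation}\label{inN}
(x,u(x,y))\in N\qquad\text{whenever }(x,y)\in\overline D\text{ and }y>0 .
\end{equation}
Clearly $u(x,y)<U(x)$. Let $y'$ be the largest number in $[0,y]$ with $(x,y')\notin D$.
Then $(x,y')\in\partial D$, and so
\[
u(x,y)\le u(x,y')=v(x,y')\le V(x).
\]
The first inequality is strict if $y'<y$, and the last one is strict if $y'>0$. This
proves \eqref{inN}.

Let $G\subset N\cap\{t>0\}$ be the image of $D$ under $(x,y)\mapsto(x,u(x,y))$. This is an
open set. On it $v(x,\phi(x,t))<t$, which means that $\zeta>0$. Fix $\ep>0$ so small that
\[
E:=\{(x,t)\in G:\zeta(x,t)>\ep\}
\]
is nonempty.

\begin{claim}\label{cl:E}
$\overline E\subset N$, and $\zeta=\ep$ on $\partial E\cap\{t>0\}$.
\end{claim}
\begin{proof}
Let $(x,t)\in\overline E$ and $y=\phi(x,t)$. Since $\phi\ge\zeta>\ep$ on $E$, we have
$y\ge\ep$ and $(x,y)\in\overline D$. So $(x,t)\in N$ by \eqref{inN}, and
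$\zeta(x,t)\ge\ep$. Assume now $t>0$. If $(x,y)$ were in $\partial D$, we would have
$v(x,y)=t$, that is, $\zeta(x,t)=0$. Hence $(x,t)\in G$. So either $\zeta(x,t)=\ep$, or
$(x,t)$ lies in the open set $E$.
\end{proof}

Define $\eta$ on the half-plane $\{t>0\}$ by $\eta=\zeta-\ep$ in $E$ and $\eta=0$
elsewhere. By Claim \ref{cl:E}, $\eta$ extends to a locally Lipschitz function on
$\{t\ge0\}$ with support in $N$. Also $0\le\eta\le H:=\sup f$.

For $R>0$, let $\chi(x)$ be the piecewise linear cutoff that equals $1$ for $|x|\le R$
and $0$ for $|x|\ge2R$. The function $\chi^2\eta$ has compact support in $N$. By Lemma
\ref{lem:field} and the divergence theorem, $\int_N X\cdot\nabla(\chi^2\eta)=0$. Using
\eqref{mono} and $|X_1|\le|\xi-\tilde\xi|$, we get
\[
\int_E\chi^2|\xi-\tilde\xi|^2\le\int_E\chi^2\,X\cdot\nabla\zeta
=-2\int_E\chi\chi'\,\eta\,X_1\le2H\int_E\chi\,|\chi'|\,|\xi-\tilde\xi| .
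\]
Since $E\subset\R\times(0,\frac12)$, the Cauchy--Schwarz inequality gives
\[
\int_E\chi^2|\xi-\tilde\xi|^2\le4H^2\int_E(\chi')^2\le\frac{4H^2}{R}.
\]
Letting $R\to\infty$, we find $\xi=\tilde\xi$ in $E$. By \eqref{grads}, $\nabla\eta=0$
almost everywhere, so $\eta$ is constant on the half-plane. But $\eta>0$ in $E$, and
$\eta=0$ for $t\ge\frac12$. This contradiction proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th:jet}}
After a dilation we may assume $c=1$. The function $w=u-v$ is continuous on $\R^2$, even
in $y$, and harmonic in the connected set $\Omega\cap\widetilde\Omega$. If $w$ vanishes
identically in this set, then $u$ and $v$ both vanish on the graph of $\min(f,g)$. Hence
$f=g$ and $u=v$.

Suppose instead that it does not. Since $w$ is even in $y$ and $w(0)=w_x(0)=0$, in polar
coordinates we have
\[
w=\alpha\,r^m\cos m\theta+O(r^{m+1}),\qquad \alpha\ne0,\quad m\ge2 .
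\]
Exchanging $u$ and $v$ if necessary, we assume $\alpha<0$. Then, for small $r>0$,
\begin{equation}\label{rays}
w>0\ \text{ on the ray }\theta=\pi/m,\qquad
w<0\ \text{ on the rays }\theta=0\text{ and }\theta=2\pi/m .
\end{equation}

Let $D$ be the component of $\{w>0\}$ that contains an initial open segment of the ray
$\theta=\pi/m$. By Proposition \ref{pro:comp}, $D$ meets the axis. So there is a simple
polygonal arc that leaves the origin along this ray, continues inside $D$, and ends when
it first returns to the axis. Its endpoint is not the origin, because $w(0)=0$. This arc
and its reflection in the axis form a simple closed polygon $J$, with $w>0$ on
$J\setminus\{0\}$. In particular $J\subset\Omega$. Since the vertical sections of $\Omega$
are intervals, the open region $Q$ enclosed by $J$ also lies in $\Omega$.

Near the origin, $J$ consists of the two rays $\theta=\pm\pi/m$, and $Q$ is one of the two
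sectors between them. One sector contains the ray $\theta=0$. As $m\ge2$, the other one
contains the ray $\theta=2\pi/m$. By \eqref{rays}, the bounded open set
\[
Q^-:=Q\cap\{w<0\}
\]
is therefore nonempty. In $Q^-$ we have $v>u>0$, so $Q^-\subset\Omega\cap\widetilde\Omega$
and $w$ is harmonic there. Moreover $w=0$ on $\partial Q^-$, because $w\ge0$ on $J$. This
contradicts the maximum principle. \qed

\section{The unduloidal family}\label{sec:family}

\subsection{The existence theorem}
The following is the part of \cite[Theorem 1.4]{CFM} that we need. In (i) and (iii), the
second sentence spells out, in terms of the graphing functions, the sense in which the
first one is used here.

\begin{theorem}[Cerezo--Fern\'andez--Mira]\label{th:cfm}
The members of $\cF$ are Serrin bands $\Omega_\tau=\{|y|<f_\tau(x)\}$, $\tau\in(0,1]$,
with the following properties.
\begin{enumerate}
\item[(i)] They form a real analytic family of periodic bands. In particular, $f_\tau$ has
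a period $\ell_\tau>0$ that is continuous in $\tau$, and $f_\tau(x)$ and its
$x$-derivatives are continuous in $(\tau,x)$.
\item[(ii)] $\Omega_1$ is a flat band.
\item[(iii)] As $\tau\to0$, they converge to a chain of tangent disks of equal radius
along the axis. That is, up to dilations and horizontal translations, $f_\tau$ converges
uniformly on compact sets to the $2$-periodic function that equals $\sqrt{1-x^2}$ on
$[-1,1]$.
\end{enumerate}
\end{theorem}

Let $u_\tau$ be the solution of \eqref{serrin} in $\Omega_\tau$, and let $c_\tau$ be its
Neumann constant. We denote by $v_\tau(z)=c_\tau^{-2}u_\tau(c_\tau z)$ the normalized
solution, and by $V_\tau$ its profile.

By Proposition \ref{pro:est} and Lemma \ref{lem:mp}, $u_\tau$ is the only bounded solution
of $\Delta u+2=0$ in $\Omega_\tau$ with zero boundary values. Hence it is
$\ell_\tau$-periodic in $x$, and $u_1=f_1^2-y^2$. The map
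$(x,y)\mapsto(\ell_\tau x,\,f_\tau(\ell_\tau x)\,y)$ pulls this Dirichlet problem back to
the compact cylinder $(\R/\mathbb Z)\times[-1,1]$. There it is a uniquely solvable linear
elliptic problem whose coefficients vary continuously with $\tau$ in every $C^k$ norm. By
the Schauder estimates, its solution varies continuously in $C^1$ up to the boundary. So
$c_\tau$ is continuous in $\tau$, and:
\begin{equation}\label{cont}
\text{$V_\tau(x)$ and $V'_\tau(x)$ are continuous in $(\tau,x)$, \ and \ $V_1$ is constant.}
\end{equation}
Moreover, $V_\tau$ has the period $\ell_\tau/c_\tau$, which is continuous in $\tau$.

\subsection{The values attained along the axis}
The goal of this subsection is the next result.

\begin{proposition}\label{pro:fill}
Let $p,q>0$ satisfy $q^2+2p<1$. Then there exist $\tau\in(0,1)$ and $x_0\in\R$ such that
$V_\tau(x_0)=p$ and $V_\tau'(x_0)=q$.
\end{proposition}

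We start by transferring the convergence of the domains to the profiles.

\begin{lemma}\label{lem:limit}
Up to translations in $x$, the profiles $V_\tau$ converge as $\tau\to0$ to
$V_0(x):=\frac12(1-x^2)$, in $C^1$ on compact subsets of $(-1,1)$.
\end{lemma}
\begin{proof}
Dilating $\Omega_\tau$ does not change $V_\tau$, so we may assume that $f_\tau$ converges
as in Theorem \ref{th:cfm}(iii). By Proposition \ref{pro:est},
\begin{equation}\label{Ptau}
|\nabla u_\tau|^2+2u_\tau\le c_\tau^2\qquad\text{in }\overline{\Omega}_\tau .
\end{equation}
The cell $\Omega_\tau\cap\{|x|<1\}$ has area $A_\tau\to\pi$, and its two vertical sides
have total length $\delta_\tau\to0$. Let $L_\tau$ be the length of the rest of its
boundary. The divergence theorem with \eqref{Ptau}, and the isoperimetric inequality,
give respectively
\[
c_\tau L_\tau\le2A_\tau+c_\tau\delta_\tau,\qquad L_\tau+\delta_\tau\ge2\sqrt{\pi A_\tau}.
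\]
Hence $c_\tau(\sqrt{\pi A_\tau}-\delta_\tau)\le A_\tau$, and so
$\limsup_{\tau\to0}c_\tau\le1$.

Next, $r_\tau:=\operatorname{dist}(0,\partial\Omega_\tau)\to1$. The function
$h_\tau=u_\tau-\frac12(r_\tau^2-|z|^2)$ is harmonic and nonnegative in $B_{r_\tau}(0)$,
and by \eqref{Ptau},
\[
0\le2h_\tau(0)\le c_\tau^2-r_\tau^2 .
\]
Therefore $c_\tau\to1$ and $h_\tau(0)\to0$. By Harnack's inequality, $h_\tau\to0$ in $C^1$
on compact subsets of the unit disk. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:fill}]
Consider the set
\[
\cT:=\{\tau\in(0,1]:\ V_\tau(x)=p\text{ and }V_\tau'(x)\ge q\text{ for some }x\in\R\}.
\]
At the point $x=-\sqrt{1-2p}\in(-1,0)$, the function $V_0$ has value $p$ and slope
$\sqrt{1-2p}>q$. By Lemma \ref{lem:limit} and the intermediate value theorem, $\cT$
contains all small $\tau$. By \eqref{cont}, $1\notin\cT$. Also $\cT$ is closed in $(0,1]$,
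by \eqref{cont} and because $x$ can always be chosen in $[0,\ell_\tau/c_\tau]$.

So $\cT$ has a largest element $\tau<1$. Choose $x_0$ with $V_\tau(x_0)=p$ and
$V_\tau'(x_0)\ge q$. If this inequality were strict, \eqref{cont} and the intermediate
value theorem would show that $\cT$ contains a neighborhood of $\tau$. Hence
$V_\tau'(x_0)=q$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $\Omega$ be a Serrin band. After a similarity, it has the form \eqref{band} and its
solution $u$ is normalized. Let $U$ be the profile of $u$.

If $U$ is constant, the harmonic function $u-U+y^2$ vanishes together with its gradient
along the axis. So $u=U-y^2$ in $\Omega$. Thus $\Omega$ is a flat band, and it is similar
to $\Omega_1$.

If $U$ is not constant, then after a horizontal translation, and possibly the reflection
$x\mapsto-x$, we have $q:=U'(0)>0$. Let $p:=U(0)>0$. Proposition \ref{pro:est} gives
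$q^2+2p<1$. By Proposition \ref{pro:fill}, there are $\tau$ and $x_0$ with
$V_\tau(x_0)=p$ and $V'_\tau(x_0)=q$. Theorem \ref{th:jet} now yields
\[
u(x,y)=v_\tau(x+x_0,y),
\]
so $\Omega$ is a translate of $c_\tau^{-1}\Omega_\tau$. \qed

\end{document}
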